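\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\T}{{\intercal}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:hard}}
\newtheorem*{thmC}{Theorem~\ref{thm:quad}}

\title{A Counting Proof for the Steepest-Descent\\ Pivot Rule on 0/1 Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Loera, Kafer, and Sanit\`a proved that steepest edges lead from any vertex of a 0/1 polytope to an optimal one in a strongly-polynomial number of steps. Their argument goes through circuit augmentations, subdeterminant estimates, and the rounding theorem of Frank and Tardos. We give a short proof that needs none of these. Along the path, the optimality gap halves every $n$ steps, so the vertices visited at times $0,n,2n,\dots$ have distinct subset sums. Counting these sums shows that the path has fewer than $2n^2\log_2(2n)$ edges, and a finer count gives $O(n^2)$. We also give a one-paragraph proof of their theorem that shortest monotone paths are NP-hard to find.
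\end{abstract}

\section{Introduction}

The Simplex method solves a linear program (LP) by walking along edges of the feasible region, and a \emph{pivot rule} decides which edge comes next. A basic way to judge a rule is by the length of the walk it produces. We consider LPs of the form
\begin{equation}\label{lp}
\min\{\bm c^\T\bm x : A\bm x=\bm b,\ B\bm x\le \bm d,\ \bm x\in\R^n\},
\end{equation}
with feasible region $\mcp$. A path of edges of $\mcp$ is \emph{monotone} if the objective value strictly drops along each edge. We call $\mcp$ a \emph{0/1 polytope} if it is the convex hull of a nonempty subset of $\{0,1\}^n$.

The \emph{slope} of the edge from a vertex $\bm x$ to a neighbor $\bm y$ is $\bm c^\T(\bm x-\bm y)/\|\bm y-\bm x\|_1$. An edge of largest slope at $\bm x$ is a \emph{steepest edge}, and the \emph{steepest-descent} rule always takes one. Our purpose is to give a simple proof of the main theorem of De Loera, Kafer, and Sanit\`a~\cite[Theorem~1]{DKS}. We state it with an explicit bound in place of their unspecified polynomial.

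\begin{thm}\label{thm:main}
Suppose that the feasible region of \eqref{lp} is a 0/1 polytope, and let $\bm x_0$ be any of its vertices.
\begin{enumerate}[(i)]
\item Following steepest edges from $\bm x_0$, with ties broken arbitrarily, gives a monotone path that reaches an optimal vertex in fewer than $2n^2\log_2(2n)$ steps. Such a path can be constructed in polynomial time.
\item If the LP is non-degenerate, then the Simplex method with the steepest-descent rule, started at $\bm x_0$, runs in strongly-polynomial time.
\end{enumerate}
\end{thm}

The second headline result of that paper~\cite[Theorem~2]{DKS} is independent of the first, and it too has a short direct proof.

\begin{thm}\label{thm:hard}
It is NP-hard to find a shortest path, or a shortest monotone path, from a given vertex of an LP to an optimal vertex. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates either within a factor smaller than two.
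\end{thm}

\paragraph{Counting instead of rounding.}
A steepest edge closes at least a $1/n$ fraction of the optimality gap (Lemma~\ref{lem:step}). The usual way to finish from such an estimate is to bound the initial gap from above and the smallest positive gap from below, which forces one to control the size of the data. We never estimate either quantity. We use the objective function only to certify that certain sums of vertices are different from each other. There are $2^q$ subset sums of $q$ vertices and only $(q+1)^n$ places for them, so $q=O(n\log n)$ (Lemma~\ref{lem:count}). The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:lemmas} and~\ref{sec:main}.

\paragraph{A sharper bound.}
Counting sums of edges in place of sums of vertices removes the logarithm. This refinement is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:quad}
Every path in Theorem~\ref{thm:main}(i) has $O(n^2)$ edges.
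\end{thm}

\subsection{Earlier work and comparison with the present proofs}

\paragraph{0/1 polytopes.}
The proof in~\cite{DKS} first bounds the number of approximate greatest-improvement circuit augmentations in terms of $\bm c$ and the subdeterminants of the constraints. It then shows that steepest edges are such augmentations. Finally, it bounds the coefficients needed to describe a 0/1 polytope, replaces $\bm c$ by a small vector using the simultaneous Diophantine approximation of Frank and Tardos~\cite{FT}, and checks that this replacement does not change the path. Our bound on the length uses none of this machinery and never refers to a description of $\mcp$.

Later work on implementing steepest edges under degeneracy~\cite{BDKS,BKS} quotes the theorem from~\cite{DKS}, and we know of no other published proof. Short paths on 0/1 polytopes are also produced by the greatest-improvement rule~\cite{Chubanov} and by shadow rules~\cite{BDKS}, and Sanit\`a~\cite{Sanita} recently obtained $O(n^3)$ Simplex pivots, degenerate ones included. These results concern different paths. Part (ii) alone could also be deduced from the classification of simple 0/1 polytopes~\cite{KW}, which we do not use.

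\paragraph{Geometric decrease.}
Both of our lemmas have antecedents. The linearity of the 1-norm on a feasible cone is an observation of~\cite{DKS}, and Lemma~\ref{lem:step} is the standard estimate for maximum-ratio augmentation~\cite{SW,LPPP}. The $O(n\log n)$ bound in Lemma~\ref{lem:count} is a form of a lemma of Goemans, which Radzik used to analyze Newton's method for fractional combinatorial optimization~\cite{Radzik}; see also~\cite[Lemma~3.5]{DKNV}. We prove it by the pigeonhole count familiar from coin weighing and dissociated sets~\cite{ER,LY}. What we contribute is the observation that these two elementary facts already give Theorem~\ref{thm:main}, together with the refinement in Theorem~\ref{thm:quad}. The latter is similar in spirit to the removal of a logarithm for minimum-mean cycle canceling by Radzik and Goldberg~\cite{RG}.

\paragraph{Hardness.}
As in~\cite{DKS}, we show that it is hard to decide whether the starting vertex has an optimal neighbor. Reductions from \textsc{Partition} to distances on polytopes go back to Frieze and Teng~\cite{FrT}, and Black and Steiner~\cite{BS} have since proved hardness even for simple polytopes. Our reduction gives Theorem~\ref{thm:hard} as stated. It does not recover the further conclusions of~\cite{DKS} about matching polytopes and circuit-pivot rules.

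\section{Preliminaries}\label{sec:prelim}

We write $\bm x(i)$ for the $i$-th entry of $\bm x$. In statements about running time, the data are rational, $A$ has $m_A$ linearly independent rows, and $B$ has $m_B$ rows. The bounds on path length hold for every real $\bm c$.

Let $\bm x$ be a vertex of a polytope $\mcp$, and let $B_{\bm x}$ consist of the rows of $B$ whose inequalities are tight at $\bm x$. The \emph{feasible cone} at $\bm x$ is
\[
K(\bm x)=\{\bm z: A\bm z=\bm 0,\ B_{\bm x}\bm z\le\bm 0\}.
\]
It contains $\mcp-\bm x$, and it is generated by its extreme rays, the \emph{edge-directions} $\bm y-\bm x$ for the neighbors $\bm y$ of $\bm x$. The LP is \emph{non-degenerate} if $B_{\bm x}$ has exactly $n-m_A$ rows at every vertex.

Now let $\mcp$ be a 0/1 polytope. At a vertex $\bm x$, a coordinate equal to $0$ can only increase and a coordinate equal to $1$ can only decrease. Hence the 1-norm is linear on the feasible cone:
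\begin{equation}\label{eq:linear}
\|\bm z\|_1=(\bm 1-2\bm x)^\T\bm z\qquad\text{for all }\bm z\in K(\bm x).
\end{equation}
Replacing a coordinate $\bm x(i)$ by $1-\bm x(i)$, and $\bm c(i)$ by $-\bm c(i)$, preserves 0/1 polytopes, edges, and slopes. So, when bounding the length of a path, we may and do assume that \emph{$\bm 0$ is an optimal vertex}. A vertex $\bm x$ is then non-optimal exactly when $\bm c^\T\bm x>0$.

\section{Hardness of Shortest Monotone Paths}

The reduction uses a cone over a cube, cut by two inequalities. Nothing in later sections depends on it.

\begin{thmB}
It is NP-hard to find a shortest path, or a shortest monotone path, from a given vertex of an LP to an optimal vertex. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates either within a factor smaller than two.
\end{thmB}

\begin{proof}
Given positive integers $\bm a(1),\dots,\bm a(k)$ with sum $2\beta$, it is NP-hard to decide whether $\bm a^\T\bm v=\beta$ for some $\bm v\in\{0,1\}^k$. This is \textsc{Partition}~\cite{Karp}. Consider the LP
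\[
\min\{-t-\bm a^\T\bm x \;:\; \bm 0\le\bm x\le t\bm 1,\ \ t\le 1,\ \ \bm a^\T\bm x\le\beta\}.
\]
The point $(\frac12\bm 1,1)$ is feasible and satisfies the last two inequalities with equality, so the optimal face is given by $t=1$ and $\bm a^\T\bm x=\beta$. The origin is a non-optimal vertex. Its feasible cone $\{\bm 0\le\bm x\le t\bm 1\}$ is the cone over a cube, so its edge-directions are the vectors $(\bm v,1)$ with $\bm v\in\{0,1\}^k$. The edge in direction $(\bm v,1)$ is improving, and it ends in the optimal face if and only if $\bm a^\T\bm v=\beta$. Thus a shortest path from the origin to an optimal vertex, monotone or not, has one edge if the instance is solvable and at least two edges otherwise. An approximation within a factor smaller than two distinguishes these cases.
\end{proof}

\section{Geometric Decrease and Subset Sums}\label{sec:lemmas}

We first measure the progress made by one step.

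\begin{lem}\label{lem:step}
Let $\mcp\subseteq\R^n$ be a 0/1 polytope with optimal vertex $\bm 0$. If a steepest edge at a non-optimal vertex $\bm x$ leads to $\bm x'$, then
\[
\bm c^\T(\bm x-\bm x')\ \ge\ \frac{\|\bm x-\bm x'\|_1}{n}\,\bm c^\T\bm x\ \ge\ \frac1n\,\bm c^\T\bm x .
\]
\end{lem}

\begin{proof}
Let $\lambda$ be the slope of this edge. Every edge-direction $\bm z$ at $\bm x$ satisfies $-\bm c^\T\bm z\le\lambda\|\bm z\|_1$. By \eqref{eq:linear}, both sides are linear on $K(\bm x)$, so the inequality holds on all of $K(\bm x)$. Taking $\bm z=\bm 0-\bm x$ gives $0<\bm c^\T\bm x\le\lambda\|\bm x\|_1$, and so $\lambda\ge\bm c^\T\bm x/n$. Now multiply by $\|\bm x-\bm x'\|_1\ge1$.
\end{proof}

Next we show that a linear function cannot keep halving for long on 0/1 vectors.

\begin{lem}\label{lem:count}
Let $\bm y_1,\dots,\bm y_q\in\R^n$ satisfy $\bm c^\T\bm y_j>0$ for all $j$, and $\bm c^\T\bm y_{j+1}\le\frac12\bm c^\T\bm y_j$ for all $j<q$. Then the $2^q$ sums $\sum_{j\in S}\bm y_j$, for $S\subseteq\{1,\dots,q\}$, are distinct. If the $\bm y_j$ are 0/1 vectors, then $q<2n\log_2(2n)$.
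\end{lem}

\begin{proof}
Each number $\bm c^\T\bm y_j$ exceeds the sum of all later ones. So, of two different subsets, the one containing the first index where they differ has the sum of larger objective value. In particular the sums are distinct.

For 0/1 vectors all the sums lie in $\{0,\dots,q\}^n$, and therefore
\[
2^q\le(q+1)^n .
\]
With $t=q/(2n)$, this reads $4^t\le 2nt+1$. If $t\ge\log_2(2n)\ge 1$, then $4^t=2^t\cdot2^t\ge 2n(t+1)$, a contradiction.
\end{proof}

\section{Implications for 0/1 Polytopes}

\subsection{The strongly-polynomial bound}\label{sec:main}

We recall the main theorem and prove it.

\begin{thmA}
Suppose that the feasible region of \eqref{lp} is a 0/1 polytope, and let $\bm x_0$ be any of its vertices.
\begin{enumerate}[(i)]
\item Following steepest edges from $\bm x_0$, with ties broken arbitrarily, gives a monotone path that reaches an optimal vertex in fewer than $2n^2\log_2(2n)$ steps. Such a path can be constructed in polynomial time.
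\item If the LP is non-degenerate, then the Simplex method with the steepest-descent rule, started at $\bm x_0$, runs in strongly-polynomial time.
\end{enumerate}
\end{thmA}

\begin{proof}
(i) Let $\bm x_0,\dots,\bm x_N$ follow steepest edges, with $\bm x_0,\dots,\bm x_{N-1}$ non-optimal. By Lemma~\ref{lem:step}, each step multiplies the objective value by at most $1-1/n$. Hence the path is monotone, and any $n$ steps multiply the value by at most $(1-1/n)^n<1/2$. So Lemma~\ref{lem:count} applies to the $q=\lceil N/n\rceil$ non-optimal vertices $\bm x_0,\bm x_n,\dots,\bm x_{(q-1)n}$, and
\[
N\le nq<2n^2\log_2(2n).
\]

It remains to find each step. By \eqref{eq:linear}, the set $\{\bm z\in K(\bm x):(\bm 1-2\bm x)^\T\bm z=1\}$ is a polytope whose vertices are the edge-directions at $\bm x$, scaled to have 1-norm one. A vertex $\bm z$ minimizing $\bm c^\T\bm z$ is therefore a steepest edge-direction, and linear programming finds one in polynomial time~\cite[Chapters~13--14]{Schrijver}. The next vertex of the path is obtained by flipping the entries of $\bm x$ in the support of $\bm z$.

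(ii) At each vertex $\bm x$, the basis matrix $M=\binom{A}{B_{\bm x}}$ is square and invertible. The last $n-m_A$ columns of $-M^{-1}$ are both the available pivot directions and the edge-directions at $\bm x$. So every pivot traverses a steepest edge, and (i) bounds the number of pivots. A pivot consists of inverting $M$, comparing at most $n$ slopes, and a ratio test. With Gaussian elimination this takes $O(n^3+m_Bn)$ arithmetic operations on numbers of polynomial size~\cite[Section~3.3]{Schrijver}.
\end{proof}

\subsection{Removing the logarithm}

The first inequality of Lemma~\ref{lem:step} says that a step making little progress must be a short vector. Short vectors have few possible sums, so such steps can be counted more tightly.

\begin{thmC}
Every path in Theorem~\ref{thm:main}(i) has $O(n^2)$ edges.
\end{thmC}

\begin{proof}
Let the path be $\bm x_0,\dots,\bm x_N$. For $i<N$ put $\bm g_i=\bm x_i-\bm x_{i+1}$ and $r_i=n\,\bm c^\T\bm g_i/\bm c^\T\bm x_i$. Step $i$ multiplies the objective value by $1-r_i/n\ge 0$, and Lemma~\ref{lem:step} gives $1\le\|\bm g_i\|_1\le r_i\le n$.

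Fix $s=2^k\le n$ with $k\ge0$, and let $I_k=\{i: s\le r_i<2s\}$ and $\ell=\lceil 2n/s\rceil\le 3n/s$. Select every $\ell$-th index of $I_k$, starting with the first. If $q$ indices are selected, then $|I_k|\le\ell q$. For consecutive selected indices $i<j$ we have $\bm c^\T\bm x_j\le(1-s/n)^\ell\,\bm c^\T\bm x_i\le\frac14\bm c^\T\bm x_i$, and hence
\[
\bm c^\T\bm g_j\le\frac{2s}{n}\,\bm c^\T\bm x_j\le\frac{s}{2n}\,\bm c^\T\bm x_i\le\frac12\,\bm c^\T\bm g_i .
\]
By Lemma~\ref{lem:count}, the selected $\bm g_i$ have distinct subset sums. These sums are integer vectors of 1-norm at most $2sq$. Counting signs and absolute values, and writing $t=q/n$, we get
\[
2^q\le 2^n\binom{n+2sq}{n}\le\big(2e(1+2st)\big)^n .
\]
If $t\ge1$, this gives $2^t\le17st\le34s\,2^{t/2}$. So in all cases $t\le2(k+6)$, and $|I_k|\le 6n^2(k+6)2^{-k}$. The sets $I_k$ partition the steps, and summing over $k$ yields $N\le84n^2$.
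\end{proof}

We close with a remark on other norms. Suppose that slopes are measured in the $p$-norm, $1\le p\le\infty$, and let $\lambda>0$ be the largest slope at a non-optimal vertex $\bm x$. Every nonzero $\bm z\in\Z^n$ satisfies $1\le\|\bm z\|_p\le\|\bm z\|_1$. Hence $-\bm c^\T\bm z\le\lambda\|\bm z\|_1$ still holds for all edge-directions, and the proof of Lemma~\ref{lem:step} still gives $\bm c^\T(\bm x-\bm x')\ge\lambda\ge\bm c^\T\bm x/n$. The length bound $2n^2\log_2(2n)$ is therefore valid for every $p$. This includes the Euclidean steepest-edge rule ($p=2$) and the greatest-improvement rule ($p=\infty$).

\end{document}
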